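\documentclass[letterpaper, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\extSn}{\widetilde{\mathcal{S}_n}}
\newcommand{\tsc}{\underline{c}}
\newcommand{\Ta}{T^{\mathrm{an}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
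\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[Affine Springer fibers and Kazhdan-Lusztig cells via AMBC]{Affine Springer fibers and Kazhdan-Lusztig cells via affine matrix-ball construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Steinberg showed that the Robinson-Schensted correspondence computes the relative position of two components of a Springer fiber of type $A$. We prove the affine version of this theorem for every shape. If $\gamma\in\mathfrak{gl}_n((t))$ is shallow of type $\lambda$, then the relative position of two components of its affine Springer fiber is computed by the affine matrix-ball construction (AMBC). This was known for rectangular $\lambda$. It follows that these positions form a two-sided Kazhdan-Lusztig cell, as Lusztig conjectured, for every shallow $\gamma$ and in every characteristic. We also obtain a closed formula for the inverse of AMBC, and we determine the relative positions for a larger class of affine Springer fibers, which contains those of all split topologically nilpotent regular semisimple elements.
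\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
Let $N$ be a nilpotent matrix of Jordan type $\lambda$. The components of the variety of $N$-stable flags are labeled by the standard Young tableaux of shape $\lambda$. Steinberg \cite{ste88} proved that generic flags in the components labeled $P$ and $Q$ are in relative position $w$, where $w$ corresponds to $(P,Q)$ under the Robinson-Schensted algorithm; see also \cite{vl00}. This explains where the algorithm comes from, and it describes the Kazhdan-Lusztig cells of the symmetric group geometrically.

The combinatorial half of this picture has an affine analogue. Building on the work of Shi \cite{shi86,shi91}, Chmutov, Lewis, Pylyavskyy, and Yudovina \cite{cpy18,clp17} developed the affine matrix-ball construction (AMBC). Its backward form $\Psi$ produces an extended affine permutation from two tabloids $P,Q$ of the same shape and an integer vector $\rho$. The tabloids label the one-sided cells. Kim and Pylyavskyy \cite{kp19} showed that $\rho$ governs the asymptotic Hecke algebra and the Lusztig-Vogan bijection.

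The geometric half should be supplied by the affine Springer fibers $\Fl_\gamma$ of Kazhdan and Lusztig \cite{kl88}. Lusztig \cite{lus96,lus17} proposed to partition an affine Weyl group by the relative positions of components of such fibers, and conjectured that in type $A$ the parts are the two-sided cells. Finkelberg, Kazhdan, and Varshavsky \cite{fkv} established a form of his proposal for all reductive groups; there $\gamma$ has to be sufficiently generic, and the position of a given pair of components is not computed. Some two-dimensional fibers are treated in \cite{lus26}. Boixeda Alvarez, Ying, and Yue \cite{byy20} related relative positions to AMBC when $\lambda$ is a rectangle. A geometric interpretation of AMBC in general is recorded as an expectation in \cite{bh26}.

This paper gives that interpretation. Call $\gamma\in\mathfrak{gl}_n(k((t)))$ \emph{Eisenstein of type} $\lambda=(\lambda_1,\dots,\lambda_l)$ if its characteristic polynomial is a product of distinct Eisenstein polynomials $f_1,\dots,f_l$ of degrees $\lambda_1\geq\dots\geq\lambda_l$. Borrowing a term from \cite{yun21}, call it \emph{shallow} if moreover $f_r(0)\not\equiv f_s(0) \bmod t^2$ whenever $r\neq s$ and $\lambda_r=\lambda_s$. This is the open condition satisfied by a generic lift of a nilpotent matrix of type $\lambda$. The components $X(T,a)$ of $\Fl_\gamma$ are labeled by a tabloid $T$ of shape $\lambda$ and a vector $a\in\bZ^l$ (Proposition \ref{prop:strata}). Our main result is the following.

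\begin{thm*}[Theorem \ref{thm:main} and Corollary \ref{cor:cells}]
Let $\gamma$ be any shallow element of type $\lambda$. Then the generic relative position of $X(P,a)$ and $X(Q,b)$ is $\Psi(P,Q,b-a)$. Consequently the relative positions of pairs of components form the two-sided cell of shape $\lambda$. Fixing one of the two components gives the one-sided cells, and taking them equal gives the distinguished involutions.
\end{thm*}

The intermediate stages of AMBC become geometric as well: each forward step is the passage to a $\gamma$-stable subspace (Corollary \ref{cor:steps}).

There are two difficulties beyond the rectangular case. The element $\gamma$ has moduli and is not homogeneous, so a relative position could drop for special $\gamma$. Also, a permutation of shape $\lambda$ need not be a union of increasing sequences of sizes $\lambda_1,\lambda_2,\dots$. We address both by an explicit formula that is valid for all shallow $\gamma$ at once. Combined with the theorem above, it gives a description of $\Psi$ in which no balls or zigzags appear.

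\begin{thm*}[Theorems \ref{thm:formula} and \ref{thm:main}]
If $w=\Psi(P,Q,\rho)$, then for all $x,y\in\bZ$ we have
\[\#\{i\leq x\mid w(i)>y\}=\max_{S\subset\{1,\dots,l\}}\big(h_{S^c}(P,0;y)+h_S(Q,\rho;x)\big)-y.\]
Here $h_S$ counts the entries in the rows indexed by $S$, after these rows have been moved to the top by combinatorial $R$-matrices.
\end{thm*}

The same method shows what happens when the leading terms of the $f_r$ collide.

\begin{thm*}[Theorem \ref{thm:tangent}]
For every Eisenstein $\gamma$, the relative position of $X(P,a)$ and $X(Q,b)$ is $\Psi(P,Q,\rho)$ for an explicit $\rho$. These positions fill the two-sided cell if and only if $\gamma$ is shallow.
\end{thm*}

This covers every split topologically nilpotent regular semisimple $\gamma$, since adding a suitable scalar multiple of $t$ makes $\gamma$ Eisenstein and does not change $\Fl_\gamma$. We make no claim outside type $A$.

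Several ingredients come from elsewhere. The stratification in Section \ref{sec:comp} follows \cite[Section 5]{kl88}. Recording a component by its labels for all orderings, and comparing these in rank two, is modeled on Kamnitzer's treatment of Mirkovi\'c-Vilonen polytopes \cite{kam10}. Lemma \ref{lem:torus} is a standard device for mixed matrices \cite{mur00}. Combinatorial $R$-matrices \cite{ny97} were connected with AMBC in \cite{cfkly}. The base case of our induction is \cite[Theorem 4.2]{kp19}, which rests on the work of Xi \cite{xi02}.

The plan is as follows. Section \ref{sec:back} fixes notation and lists the facts about AMBC that we use. Section \ref{sec:comp} labels the components, and Section \ref{sec:R} proves the formula for their relative positions. Section \ref{sec:main} states the main theorem and its consequences, and Section \ref{sec:proof} proves it. Section \ref{sec:tangent} treats elements that are not shallow. The appendix concerns $SL_n$ and $PGL_n$.

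\section{Backgrounds}\label{sec:back}
\subsection{Setup}
Let $k$ be an algebraically closed field of any characteristic. Put $\cO=k[[t]]$, $K=k((t))$, and $V=K^n$. The group $\extSn$ consists of the bijections $w$ of $\bZ$ with $w(i+n)=w(i)+n$, written $w=[w(1),\dots,w(n)]$. The pairs $(i,w(i))$ are the \emph{balls} of $w$. One ball is \emph{northwest} of another if both of its coordinates are smaller. A \emph{stream} is a set of balls which is stable under translation by $(n,n)$ and totally ordered by this relation. Its \emph{density} is its number of translation classes. Its \emph{altitude} is the sum of $\lceil y/n\rceil-1$ over its balls $(x,y)$ with $1\leq x\leq n$.

An \emph{affine flag} is a chain $L=(L_y)_{y\in\bZ}$ of $\cO$-lattices in $V$ such that $L_{y-1}\subset L_y$ has codimension one and $L_{y-n}=tL_y$. These form an ind-variety $\Fl$. Given $L,L'\in\Fl$, there is a unique $w=\pos(L,L')\in\extSn$ for which one can find vectors $e_j$ $(j\in\bZ)$ with
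\[te_j=e_{j-n},\qquad L_y=\sum_{j\leq y}\cO e_j,\qquad L'_x=\sum_{i\leq x}\cO e_{w(i)}.\]
We call $(e_j)$ an \emph{adapted basis}. The permutation $w$ is determined by the numbers
\begin{equation}\label{eq:rank}
\dim (L_y+L'_x)/L_y=\#\{i\leq x\mid w(i)>y\}.
\end{equation}
Let $X,Y\subset\Fl$ be irreducible varieties. Then $\pos$ is constant on the dense open subset of $X\times Y$ where all these numbers are maximal, and we write $\pos(X,Y)$ for its value there.

Let $\fn(L,L')$ be the space of $E\in\End_K(V)$ with $EL_y\subset L_{y-1}$ and $EL'_y\subset L'_{y-1}$ for all $y$. In an adapted basis, these are the maps sending the vector of each ball to a combination of vectors of balls northwest of it.

Throughout, $\gamma$ is Eisenstein of type $\lambda$, with factors $f_r\in\cO[\xi]$. Its affine Springer fiber is the reduced ind-variety
\[\Fl_\gamma=\{L\in\Fl\mid \gamma L_y\subset L_y\text{ for all }y\}.\]
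As $\gamma$ is topologically nilpotent, such flags satisfy $\gamma L_y\subset L_{y-1}$.

We have $V=\bigoplus_r V_r$ with $V_r=\ker f_r(\gamma)$. Since $\cO[\xi]/(f_r)=k[[\xi]]$, the space $V_r$ is a line over $k((\gamma))$, on which $t$ acts by a power series $t_r(\gamma)$ of order $\lambda_r$. Put $R=k[[\gamma]]$ and fix nonzero vectors $g_r\in V_r$. The $\gamma$-stable lattices in $V_r$ are $M_r(e)=\gamma^{-e}Rg_r$ for $e\in\bZ$.

For $S\subset\{1,\dots,l\}$ let $V_S=\bigoplus_{r\in S}V_r$, and let $\pr_S\colon V\to V_S$ be the projection. The \emph{index} of an $R$-lattice $M\subset V_S$ is $\ind M=-\val_\gamma\det g$, where the columns of $g$ express a basis of $M$ in terms of the $g_r$.

The $t$-adic valuation of the resultant $\Res(f_r,f_s)$ is $\dim k[[\xi,t]]/(f_r,f_s)=\val_\gamma(t_r-t_s)$. For $r\neq s$ we define
\[\mu_{rs}=\val_\gamma(t_r-t_s)-\min(\lambda_r,\lambda_s),\qquad\text{and we put}\qquad \delta=\sum_{r<s}\val_\gamma(t_r-t_s).\]
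Then $\mu_{rs}\geq0$, with equality if $\lambda_r\neq\lambda_s$. The element $\gamma$ is shallow exactly when all $\mu_{rs}$ vanish, and in that case $\delta=\sum_r(r-1)\lambda_r$.

\subsection{Tabloids and paths}
A \emph{tabloid} $T$ of shape $\lambda$ is an ordered partition of $\bZ/n$ into rows $T_r$ of sizes $\lambda_r$. A \emph{path} is a map $d\colon\bZ\to\bZ^l$ such that $d(y+n)=d(y)+\lambda$ and each step $d(y)-d(y-1)$ is a standard basis vector. If it is the $r$-th one, we say that $d$ has the \emph{letter} $r$ at $y$. We identify $d$ with the pair $(T,a)$, where $T_r$ is the set of places of the letter $r$ and $a=d(0)$. We write $|d(y)|$ for the sum of the coordinates of $d(y)$.

Given letters $r\neq s$, read $r$ as an opening bracket and $s$ as a closing bracket, and match them in the usual way. Let $m_{rs}(d;y)$ be the number of matched pairs of places $i\leq y<j$. By periodicity, matched places are at distance less than $n$. Hence $m_{rs}(d;y)=0$ for some $y$. If $\lambda_r=\lambda_s$, then every occurrence of $r$ and $s$ is matched.

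A \emph{block} is a maximal set of indices $r$ with the same $\lambda_r$. Let $W_\lambda$ be the group of permutations of $\{1,\dots,l\}$ that preserve each block. For paths $d=(P,a)$ and $d'=(Q,b)$ we put
\[\alpha_r(d)=a_r+\sum_{j<r,\ \lambda_j=\lambda_r}m_{j,j+1}(d;0),\qquad \nu(d,d')=\alpha(d')-\alpha(d)\in\bZ^l.\]
The numbers $m_{j,j+1}(d;0)$ in this sum are the local charges of $P$. Thus $\nu(d,d')=b-a-\mathbf{s}_{P,Q}$, where $\mathbf{s}_{P,Q}$ is the offset vector of \cite[Section 2.2]{kp19}. The vector $b-a$ is called \emph{dominant} if $\nu(d,d')$ is weakly increasing on each block.

\subsection{Facts about AMBC}
The paths $d=(P,a)$ and $d'=(Q,b)$ determine streams $S_1,\dots,S_l$. Namely, $(x,y)\in S_r$ if $d'$ has the letter $r$ at $x$, $d$ has the letter $r$ at $y$, and $d'_r(x)=d_r(y)$. The altitude of $S_r$ is $b_r-a_r$.

The backward AMBC starts from the empty partial permutation $w_l$ and obtains $w_{r-1}$ from $w_r$ as follows. Number the balls of $S_r$ consecutively from northwest to southeast. Give the balls of $w_r$ the largest possible numbers such that each ball has a larger number than all balls of $w_r$ northwest of it, and lies southeast of the ball of $S_r$ with the same number. Suppose that $(x_0,y_0)\in S_r$ and the balls $(x_1,y_1),\dots,(x_m,y_m)$ of $w_r$ are those with a given number, where $x_1<\dots<x_m$. Replace them by $(x_0,y_1),(x_1,y_2),\dots,(x_m,y_0)$. The final output is
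\[w_0=\Psi(P,Q,b-a)=:\Psi(d,d').\]

We also need Knuth moves. Let $n\geq3$, fix $i$, and let $r_1,r_2,r_3$ be the letters of a path $d$ at $i-1,i,i+1$. Call $d$ \emph{movable} if exactly one of $r_1<r_2$ and $r_2<r_3$ holds. Then exactly one exchange of two adjacent letters among these three produces a triple in which only the other inequality holds. We perform it periodically, keeping $d(i-2)$ fixed, and call the result $d^*$. If $w(i-1),w(i),w(i+1)$ is not monotone, then $w^*$ is obtained by periodically exchanging the largest and the smallest of these values.

Let $\lambda'$ be the conjugate partition. Cut $\{1,\dots,n\}$ into consecutive intervals of sizes $\lambda'_1,\lambda'_2,\dots$, and call these intervals and their translates by $n\bZ$ \emph{columns}. Let $\Ta$ be the tabloid whose letters are $1,2,3,\dots$ on each column.

We use the following known results.
\begin{enumerate}[label=\textup{(A\arabic*)}]
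\item\label{A1} $\Psi(d,d')$ depends only on $P$, $Q$, and the $W_\lambda$-orbit of $\nu(d,d')$. This gives a bijection from such triples to the two-sided cell $\tsc_\lambda$. Fixing $Q$ gives the left cells, and fixing $P$ gives the right cells. The permutation $w=\Psi(d,d')$ satisfies $w(i)>w(i+1)$ if and only if the letter of $d'$ at $i$ is smaller than its letter at $i+1$. See \cite[Theorems 5.12 and 6.3]{cpy18}, \cite[Proposition 3.6 and Theorem 5.10]{clp17}, and \cite{shi91}.
\item\label{A2} We have $w\in\tsc_\lambda$ if and only if, for every $u$, the largest union of $u$ decreasing subsequences of $w$ with pairwise incongruent entries modulo $n$ has size $\lambda'_1+\dots+\lambda'_u$ \cite{lus85,shi86}.
\item\label{A3} $\Psi(d',d)=\Psi(d,d')^{-1}$. Replacing $d'(x)$ by $d'(x+1)$ replaces $w(x)$ by $w(x+1)$. Both statements are visible in the algorithm.
\item\label{A4} If $d'$ is movable, then $\Psi(d,d'^*)=\Psi(d,d')^*$. For dominant $b-a$ this is \cite[Theorem 3.11]{clp17}. The general case follows from \ref{A1}, because the move changes $\nu$ by a vector which is constant on blocks \cite[Proposition 5.10]{kp19}.
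\item\label{A5} Every tabloid can be obtained from $\Ta$ by Knuth moves and shifts \cite{shi86}, \cite[Lemma 6.2]{kp19}. (For $n\leq2$ shifts suffice.)
\item\label{A6} Suppose that both tabloids of $w$ are $\Ta$, and that $w$ is a disjoint union of streams of densities $\lambda_r$ and altitudes $\rho_r$. Then $w=\Psi(\Ta,\Ta,\rho)$. This is \cite[Theorem 4.2]{kp19} together with \ref{A1}.
\end{enumerate}

\section{Components and tabloids}\label{sec:comp}
Let $\prec$ be a total order on $\{1,\dots,l\}$. For $L\in\Fl_\gamma$, define $d^\prec(L)\colon\bZ\to\bZ^l$ by
\[\pr_r\big(L_y\cap V_{\{s\,\mid\, s\succeq r\}}\big)=M_r\big(d^\prec_r(L)(y)\big).\]
This is a path, since $\dim L_y/L_{y-1}=1$ and $tM_r(e)=M_r(e-\lambda_r)$. Let $X^{\circ,\prec}_d$ be the set of $L\in\Fl_\gamma$ with $d^\prec(L)=d$. It is locally closed, because the partial sums of the coordinates of $d^\prec(L)(y)$ are the semicontinuous functions $\ind\pr_SL_y$, with $S$ an initial segment of $\prec$.

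The resultant of $f_r$ and $\prod_{s\neq r}f_s$ has valuation at most $\delta$. So $t^\delta\pr_r\in\cO[\gamma]$, and every $\gamma$-stable lattice $M$ satisfies
\begin{equation}\label{eq:bound}
t^\delta\textstyle\bigoplus_r\pr_rM\subset M\subset\bigoplus_r\pr_rM.
\end{equation}
In particular, on $X^{\circ,\prec}_d$ the lattice $L_y$ lies between $t^{\delta}\bigoplus_rM_r(d_r(y))$ and $t^{-\delta}\bigoplus_rM_r(d_r(y))$. Hence each stratum is of finite type, and a bounded subset of $\Fl$ meets the closures of only finitely many strata.

\begin{prop}\label{prop:strata}
Each $X^{\circ,\prec}_d$ is the image of an iterated vector bundle of dimension $\delta$ under a bijective morphism. Hence for fixed $\prec$ the closures of these strata are the irreducible components of $\Fl_\gamma$.
\end{prop}
\begin{proof}
We use induction on $l$, the case $l=1$ being clear. Let $r$ be the first index and $V'=\bigoplus_{s\neq r}V_s$. A flag $L$ in the stratum gives the fixed chain $A_y=\pr_rL_y=M_r(d_r(y))$ and the chain $B_y=L_y\cap V'$. After deleting repetitions, $B$ is a point of a stratum for $\gamma|_{V'}$.

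Fix $B$. The flags which induce $A$ and $B$ are those of the form
\[L_y=\{v+\phi(v)\mid v\in A_y\}+B_y,\qquad\phi\in\Hom_K(V_r,V').\]
To find $\phi$, choose a vector in $L_y\setminus L_{y-1}$ for each place $1\leq y\leq n$ of the letter $r$; these vectors span its graph. The map $\phi$ is unique modulo the lattice $\fh=\{\phi\mid \phi(A_y)\subset B_y\text{ for all }y\}$. The flag is $\gamma$-stable if and only if $\ad(\gamma)\phi\in\fh$.

Now $\ad(\gamma)$ preserves $\fh$ and has determinant $\pm\prod_{s\neq r}\Res(f_r,f_s)$. So the fiber $\ad(\gamma)^{-1}\fh/\fh$ over $B$ is a vector space of dimension $\sum_{s\neq r}\val_\gamma(t_r-t_s)$. As $B$ varies, these spaces form the kernel of an endomorphism of constant rank of the vector bundle $t^{-\delta}\fh/\fh$. They therefore form a vector bundle.
\end{proof}

When $\prec$ is the usual order we drop it from the notation. The closure of $X_d^\circ$ is denoted $X_d$, or $X(T,a)$ if $d=(T,a)$.

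\section{Relative positions and combinatorial $R$-matrices}\label{sec:R}
Suppose that $r$ immediately precedes $s$ in an order $\prec$. The \emph{$R$-move} transposes $r$ and $s$ in the order, and changes two coordinates of a path $d$ by
\[d_r(y)\mapsto d_r(y)-m_{rs}(d;y),\qquad d_s(y)\mapsto d_s(y)+m_{rs}(d;y).\]
On letters, it exchanges $r$ and $s$ in every matched pair.

Given $S\subset\{1,\dots,l\}$, start from the usual order and apply $R$-moves to $d$ until $S$ is an initial segment. Let $h_S(d;y)$ be the sum of the coordinates indexed by $S$ of the resulting path at $y$. By Proposition \ref{prop:R} below, applied to any shallow $\gamma$, this does not depend on the sequence of moves. Finally put $\mu(S)=\sum_{r\in S,\,s\notin S}\mu_{rs}$.

\begin{thm}\label{thm:formula}
Let $w=\pos(X_d,X_{d'})$. Then for all $x,y\in\bZ$ we have
\[\#\{i\leq x\mid w(i)>y\}=\max_S\big(h_{S^c}(d;y)+h_S(d';x)+\mu(S)\big)-|d(y)|.\]
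In particular, for shallow $\gamma$ the permutation $w$ depends neither on $\gamma$ nor on $k$.
\end{thm}

The proof occupies the rest of this section. We begin with two summands, of sizes in either order.

\begin{lem}\label{lem:two}
Let $V=V_r\oplus V_s$ with $r\prec s$. For $L\in X^{\circ,\prec}_d$ put $m(y)=\dim\pr_sL_y/(L_y\cap V_s)$. Then $m(y)\leq m_{rs}(d;y)+\mu_{rs}$ for all $y$, and for some $L$ equality holds for all $y$.
\end{lem}
\begin{proof}
Put $e_r=\ind\pr_rL_y=d_r(y)$ and $e_s=\ind\pr_sL_y=d_s(y)+m(y)$. There is a unit $\theta_y$ of $R/\gamma^{m(y)}$ such that
\begin{equation}\label{eq:glue}
L_y=\{u\gamma^{-e_r}g_r+v\gamma^{-e_s}g_s\mid u,v\in R,\ v\equiv\theta_yu \bmod\gamma^{m(y)}\}.
\end{equation}
The paths of $L$ for the two orders are $(e_r,e_s-m)$ and $(e_r-m,e_s)$. Hence $m$ either rises by one or stays constant at a letter $r$ of $d$, and either falls by one or stays constant at a letter $s$. If it stays constant, then just one of $e_r,e_s$ rises. By \eqref{eq:glue}, this is compatible with $L_{y-1}\subset L_y$ only if $m(y)=0$.

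Suppose that $m$ vanishes somewhere. Between two consecutive zeros of $m$ there is either a single letter or a well-bracketed word, and in the second case $m$ counts the open brackets of this word. Thus $m\leq m_{rs}$.

Suppose instead that $m_0=\min m>0$. Then $m$ changes at every step. So $\lambda_r=\lambda_s$ and $m=m_{rs}+m_0$. The inclusions $L_{y-1}\subset L_y$ show that $\theta_y$ is constant modulo $\gamma^{m_0}$. On the other hand, $L_{y-n}=tL_y$ gives $\theta_{y-n}=\theta_yt_s/t_r$. Hence $m_0\leq\mu_{rs}$. This proves the inequality.

For the last claim take $m=m_{rs}+\mu_{rs}$, and choose $y_0$ with $m_{rs}(d;y_0)=0$. For $y_0\leq y\leq y_0+n$ define $L_y$ by \eqref{eq:glue} with $\theta_y=1$. These lattices form a chain with steps of dimension one. The units $t_r\gamma^{-\lambda_r}$ and $t_s\gamma^{-\lambda_s}$ are congruent modulo $\gamma^{\mu_{rs}}$, so $tL_{y_0+n}=L_{y_0}$. Hence the chain extends to an affine flag, and this flag has the required properties.
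\end{proof}

\begin{prop}\label{prop:R}
Let $\prec'$ be obtained from $\prec$ by transposing adjacent indices $r\prec s$. If a component has path $d$ for $\prec$, then its path for $\prec'$ is obtained by applying the $R$-move, subtracting $\mu_{rs}$ from the coordinate $r$, and adding $\mu_{rs}$ to the coordinate $s$.
\end{prop}
\begin{proof}
Only the coordinates $r$ and $s$ can change. For both orders they are read from the chain $\pr_{\{r,s\}}(L_y\cap V_{\{u\mid u\succeq r\}})$. Passing to this chain maps $X^{\circ,\prec}_d$ to a stratum for $V_r\oplus V_s$. The map is onto, as we may take the direct sum with the chains $M_u(d_u(y))$ for $u\neq r,s$. On that stratum the generic value of $m(y)$ is its largest value, which is given by Lemma \ref{lem:two}.
\end{proof}

The next lemma shows that these paths determine the relative position.

\begin{lem}\label{lem:torus}
Let $M,M'\subset V$ be $R$-lattices, and let $z\in(k^\times)^l$ act on $V_r$ by the scalar $z_r$. Then
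\[\ind(M+zM')\leq\max_S\big(\ind\pr_{S^c}M+\ind\pr_SM'\big),\]
with equality for generic $z$.
\end{lem}
\begin{proof}
Let the columns of $g$ and $g'$ be bases of $M$ and $M'$. Then $-\ind(M+zM')$ is the least valuation of a maximal minor of the $l\times2l$ matrix $(g\mid zg')$. The minor formed from the columns $A$ of $g$ and the columns $B$ of $zg'$ is
\[\sum_{|S|=|B|}\pm\Big(\prod_{r\in S}z_r\Big)\det g_{S^c,A}\,\det g'_{S,B}.\]
The monomials in $z$ are distinct. So for generic $z$ the valuation of this sum is the least valuation of a term, and for any $z$ it is at least that. Finally, $\min_B\val\det g'_{S,B}=-\ind\pr_SM'$, and likewise for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Bring $S$ to the front by transposing once each pair $r<s$ with $r\notin S$ and $s\in S$. By Proposition \ref{prop:R}, a generic $L'\in X_{d'}$ satisfies
\[\ind\pr_SL'_x=h_S(d';x)+\sum_{r<s,\ r\notin S,\ s\in S}\mu_{rs}.\]
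By semicontinuity this is the largest value on $X_{d'}$. The same applies to $\ind\pr_{S^c}L_y$ on $X_d$, and the two sums of $\mu_{rs}$ add up to $\mu(S)$. The torus $(k^\times)^l$ preserves $X_{d'}$. So Lemma \ref{lem:torus} computes the largest value of $\ind(L_y+L'_x)$ on $X_d\times X_{d'}$. Subtract $\ind L_y=|d(y)|$ and apply \eqref{eq:rank}.
\end{proof}

\section{Relative positions and AMBC}\label{sec:main}
We can now state the main theorem. It is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $\gamma$ be shallow of type $\lambda$. For all tabloids $P,Q$ of shape $\lambda$ and all $a,b\in\bZ^l$ we have
\[\pos\big(X(P,a),X(Q,b)\big)=\Psi(P,Q,b-a).\]
\end{thm}

\begin{example}
Let $\lambda=(4,2)$ and $a=b=0$. Let $P$ have second row $\{2,6\}$ and $Q$ have second row $\{4,5\}$. The letters of $d$ and $d'$ are $121112$ and $111221$. The $R$-move turns them into $211121$ and $122111$. Hence we obtain the following values.
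\[\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\\hline
h_{\{1\}}(d;j)&0&1&1&2&3&4&4\\
h_{\{2\}}(d;j)&0&1&1&1&1&2&2\\
h_{\{1\}}(d';j)&0&1&2&3&3&3&4\\
h_{\{2\}}(d';j)&0&0&1&2&2&2&2
\end{array}\]
For instance, $\#\{i\leq3\mid w(i)>5\}=\max(5,\,2+3,\,4+2,\,3)-5=1$. Continuing in this way gives $w=[2,3,6,1,4,5]$, whose Robinson-Schensted tableaux are indeed $P$ and $Q$. This permutation is not a union of streams of densities $4$ and $2$.
\end{example}

In the next statement, $\ft_w$ denotes the standard basis of Lusztig's asymptotic Hecke algebra.

\begin{cor}\label{cor:cells}
Let $\gamma$ be shallow of type $\lambda$, and let $X,Y,Z$ range over the components of $\Fl_\gamma$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The elements $\pos(X,Y)$ form the two-sided cell $\tsc_\lambda$. For fixed $Y$ they form a left cell, and for fixed $X$ they form a right cell.
\item The elements $\pos(X,X)$ are exactly the distinguished involutions in $\tsc_\lambda$.
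\item The product $\ft_{\pos(X,Y)}\ft_{\pos(Y,Z)}$ contains $\ft_{\pos(X,Z)}$ with a positive coefficient.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from \ref{A1}. By \cite[Theorem 6.1]{kp19} the distinguished involutions are the elements $\Psi(T,T,0)$, which gives (2).

For (3), let $d,d',d''$ be the three paths, and put $\nu=\nu(d,d')$ and $\nu'=\nu(d',d'')$. Then $\nu(d,d'')=\nu+\nu'$. Let $F$ be the product of the groups $GL_{|B|}(\mathbb{C})$ over the blocks $B$, and let $V(\nu)$ be its irreducible representation of extremal weight $\nu$. By \cite[Theorem 7.2]{kp19}, the coefficient is the multiplicity of $V(\nu+\nu')$ in $V(\nu)\otimes V(\nu')$. This is positive by the Parthasarathy-Ranga Rao-Varadarajan theorem of Kumar and Mathieu \cite{kum88,mat89}.
\end{proof}

Two chains of lattices with repetitions have a relative position which is a partial permutation, again defined by \eqref{eq:rank}.

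\begin{cor}\label{cor:steps}
Let $\gamma$ be shallow, and let $(L,L')$ be generic in $X_d\times X_{d'}$. Then the chains $L\cap V_{\{r+1,\dots,l\}}$ and $L'\cap V_{\{r+1,\dots,l\}}$ are in relative position $w_r$, the partial permutation occurring in the backward AMBC. If $b-a$ is dominant, this is the result of $r$ forward steps applied to $\pos(L,L')$.
\end{cor}
\begin{proof}
By the proof of Proposition \ref{prop:strata}, intersecting with this subspace maps strata onto strata. So the two chains are generic in their components. Apply Theorem \ref{thm:main} to them, after renumbering the remaining places in increasing order. Such a renumbering commutes with the backward algorithm. For dominant $b-a$ the forward steps undo the backward steps \cite[Theorem 5.12]{cpy18}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section $\gamma$ is shallow. We check the theorem for $\Ta$ and then propagate it by Knuth moves.

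\begin{lem}\label{lem:base}
Theorem \ref{thm:main} holds when $P=Q=\Ta$.
\end{lem}
\begin{proof}
Let $d=(\Ta,a)$. Consider all flags such that $L_y=\bigoplus_rM_r(d_r(y))$ whenever $y$ is the last element of a column. No letter occurs twice in a column, so $\gamma$ acts by zero on the quotient of two consecutive lattices of this kind. Hence these flags lie in $\Fl_\gamma$. They form a product of finite flag varieties, of dimension $\sum_j\binom{\lambda'_j}{2}=\delta$, and a generic one has path $d$. So this product is $X_d$.

Let $u$ be the union of the streams $S_r$ attached to $d$ and $d'=(\Ta,b)$. It is the relative position of the flags $\bigoplus_rM_r(d_r(y))$ and $\bigoplus_rM_r(d'_r(y))$. Therefore $w=\pos(X_d,X_{d'})$ is the longest element in the double coset of $u$ under the group that permutes the elements of each column. So $w$ and $w^{-1}$ decrease on every column, and $w$ and $u$ have equally many balls in every product of two columns.

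Choose a periodic bijection from the balls of $u$ to those of $w$ which preserves these products. Distinct balls of $S_r$ lie in distinct columns in each coordinate. So the bijection carries $S_r$ to a stream of the same density and altitude. The decompositions of $w$ into these streams and into columns show by \ref{A2} that $w\in\tsc_\lambda$. The only tabloid of shape $\lambda$ whose letters increase strictly on every column is $\Ta$. By \ref{A1} and \ref{A3}, both tabloids of $w$ are therefore $\Ta$. Now apply \ref{A6}.
\end{proof}

\subsection{Knuth moves on components}
From now on $n\geq3$. An \emph{$i$-line} is a projective line in $\Fl$ along which only the lattices $L_y$ with $y\equiv i\bmod n$ vary. The $i$-line through $L\in\Fl_\gamma$ lies in $\Fl_\gamma$ if and only if $\gamma$ is zero on $L_{i+1}/L_{i-1}$.

\begin{lem}\label{lem:lines}
The component $X_d$ is a union of $i$-lines if and only if the letter of $d$ at $i$ is smaller than its letter at $i+1$.
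\end{lem}
\begin{proof}
Let $L\in X_d^\circ$. The subspaces $V_{\{r,\dots,l\}}$ induce a $\gamma$-stable filtration on the plane $L_{i+1}/L_{i-1}$. If the two letters are equal, then $\gamma$ is nonzero on this plane, and the $i$-line through $L$ does not lie in $\Fl_\gamma$.

If they differ, the filtration consists of one line. The letters increase exactly when $L_i/L_{i-1}$ is not this line, which is the generic situation on an $i$-line. This proves necessity. When they increase, the nilpotent map $\gamma$ has two stable lines in the plane and so is zero there. The $i$-lines through points of $X^\circ_d$ then sweep out an irreducible subset of $\Fl_\gamma$, which must lie in $X_d$.
\end{proof}

Let $d'$ be movable at $i$ and let $Y=X_{d'}$. For $L'\in Y$ put $U=L'_{i+1}/L'_{i-2}$. By Lemma \ref{lem:lines}, $Y$ is a union of $j$-lines for exactly one $j\in\{i-1,i\}$. So for generic $L'$ the map $\gamma$ has rank one on $U$. Let $I$ be its image and $H$ its kernel, so that $I\subset H$. The $\gamma$-stable flags $(U_1,U_2)$ in $U$ form two lines,
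\[\ell_{i-1}=\{U_2=H\}\qquad\text{and}\qquad \ell_i=\{U_1=I\}.\]
Forget $L'_{i-1}$, $L'_i$, and their translates. Let $B$ be the dense open subset of the image of $Y$ on which the rank is one. Over $B$, the component $Y$ is the family of lines $\ell_j$. The closure of the family of the other lines is irreducible of dimension $\delta$, so it is a component $Y^*$. It is not a union of $j$-lines, and $Y^{**}=Y$.

Let $F=(F_1,F_2)$ be any $\gamma$-stable flag in $U$. For each of the three steps of another flag in $U$, record the step of $F$ with which their relative position pairs it. For generic points of the two lines we obtain the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
&F&\ell_{i-1}&\ell_i\\\hline
\text{(i)}&F_1\neq I,\ F_2=H&(2,1,3)&(2,3,1)\\
\text{(ii)}&F_1=I,\ F_2\neq H&(3,1,2)&(1,3,2)\\
\text{(iii)}&F_1=I,\ F_2=H&(2,1,3)&(1,3,2)
\end{array}
\end{equation}
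Cases (i) and (ii) are Knuth moves. Our task is to exclude case (iii), first for paths and then for relative positions.

\begin{lem}\label{lem:label}
We have $(X_{d'})^*=X_{d'^*}$.
\end{lem}
\begin{proof}
The subspaces $V_{\{r,\dots,l\}}$ induce a filtration on $U$ whose graded pieces are cyclic $k[\gamma]$-modules. It has a unique refinement to a $\gamma$-stable flag $F$. The letters of $Y$ and $Y^*$ at $i-1,i,i+1$ are read from \eqref{eq:table}, by replacing each step of $F$ by the index $r$ of its graded piece. In cases (i) and (ii) the two paths differ by an exchange of adjacent letters. By Lemma \ref{lem:lines} this exchange is the Knuth move.

In case (iii), $\gamma$ is zero on $F_2$ and on $U/F_1$. So there are three distinct letters $p<q<r$, and the two components have letters $qrp$ and $rpq$. A component with letters $qpr$ is therefore never in case (iii), and it is paired with the corresponding component with letters $qrp$. Since $*$ is an involution, the latter cannot also be paired with $rpq$. So case (iii) does not occur.
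\end{proof}

\subsection{A deformation lemma}
To exclude case (iii) for relative positions we will deform $\gamma$. Theorem \ref{thm:formula} allows us to replace $\gamma$ by any other shallow element for this purpose.

Let $\cN\subset\cO[\xi]$ be the lattice of polynomials of degree less than $n$ in which the coefficient of $\xi^{n-j}$ is divisible by $t^r$ whenever $j>\lambda_1+\dots+\lambda_{r-1}$. Its colength among all polynomials of degree less than $n$ is $\sum_rr\lambda_r=n+\delta$.

\begin{lem}\label{lem:newton}
If $\pos(L,L')\in\tsc_\lambda$, then every element of $\fn(L,L')$ has its characteristic polynomial in $\xi^n+\cN$.
\end{lem}
\begin{proof}
Expand the coefficient of $\xi^{n-j}$ in an adapted basis. A term of degree $m$ in $t$ comes from a periodic set $J$ of balls with $j$ translation classes, together with a periodic bijection of $J$ which moves each ball to the northwest. This bijection lowers second coordinates by a total of $mn$ per period. It therefore has $m$ orbits, and each of them is an increasing sequence. So a decreasing subsequence contains at most $m$ balls of $J$. Applying \ref{A2} with $u=\lambda_{m+1}$, we get
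\[j\leq n-(\lambda'_1+\dots+\lambda'_u)+um=\lambda_1+\dots+\lambda_m.\qedhere\]
\end{proof}

\begin{lem}\label{lem:deform}
Suppose that $w=\pos(X_d,X_{d'})$ lies in $\tsc_\lambda$. Then there are a shallow $\gamma$ of type $\lambda$ and a pair $(L,L')\in X_d^\circ\times X_{d'}^\circ$ in position $w$ with the following property. For every $E\in\fn(L,L')$, the element $\gamma+\eps E$ is shallow of type $\lambda$ over the algebraic closure of $k((\eps))$. Moreover, for a suitable numbering of its factors and choice of the $g_r$, the flags $L$ and $L'$ again have paths $d$ and $d'$.
\end{lem}
\begin{proof}
We first choose $\gamma$, $L$, and $L'$. For a tuple $f=(f_1,\dots,f_l)$ satisfying the shallowness condition, let $\gamma_f$ be the direct sum of the companion matrices of the $f_r$. Let $g_r$ be the first basis vector of the $r$-th summand. Then the spaces $V_r$ and the lattices $M_r(e)$ do not depend on $f$. If $f\equiv f'\bmod t^{\delta+2}$, then $\gamma_f-\gamma_{f'}$ maps each $M_r(e)$ into $t^\delta M_r(e)$. By \eqref{eq:bound}, $\Fl_{\gamma_f}$ and its strata thus depend only on $f$ modulo $t^{\delta+2}$.

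These truncated tuples form an open subset $\Sigma$ of an affine space. Put
\[\cX_e=\{(f,L)\in\Sigma\times\Fl\mid L\in\Fl_{\gamma_f}\text{ has path }e\}.\]
The proof of Proposition \ref{prop:strata} works over $\Sigma$. So the $\cX_e$ are disjoint, irreducible, and locally closed, all of dimension $\dim\Sigma+\delta$, and $\cX_d\times_\Sigma\cX_{d'}$ is irreducible. Each $\cX_e$ meets the closures of only finitely many others. Choose a general point $(f,L,L')$ of the fiber product and put $\gamma=\gamma_f$. Then $\pos(L,L')=w$, and neither $(f,L)$ nor $(f,L')$ lies in the closure of a stratum other than its own.

Next we factor the characteristic polynomial $\chi_\eps$ of $\gamma+\eps E$. Consider the injective map
\[\bigoplus_rt\,\cO[\xi]_{<\lambda_r}\longrightarrow\cN,\qquad (u_r)\longmapsto\sum_ru_r\prod_{s\neq r}f_s.\]
Without the factors $t$, and regarded as a map to $\cO[\xi]_{<n}$, it has determinant $\pm\prod_{r<s}\Res(f_r,f_s)$. So its image has colength $n+\delta$, and it is an isomorphism. Every product of polynomials taken from the sets $\xi^{\lambda_r}+t\,\cO[\xi]_{<\lambda_r}$ lies in $\xi^n+\cN$. By Lemma \ref{lem:newton}, $\chi_\eps\in\xi^n+\cN[\eps]$. Successive approximation in $\eps$ now gives $\chi_\eps=\prod_rf_{r,\eps}$ over $k[[\eps,t]]$, where $f_{r,\eps}\equiv\xi^{\lambda_r}\bmod t$ and $f_{r,\eps}\equiv f_r\bmod\eps$. In particular $\gamma+\eps E$ is shallow of type $\lambda$.

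Finally we conjugate $\gamma+\eps E$ to companion form. For $r<s$, the resultant of $f_{r,\eps}$ and $f_{s,\eps}$ is divisible by $t^{\lambda_s}$. The quotient is a unit of $k[[\eps,t]]$, as it is a unit at $\eps=0$. So over $\widetilde K=k[[\eps,t]][t^{-1}]$ the module $V\otimes_K\widetilde K$ is the direct sum of the kernels of the maps $f_{r,\eps}(\gamma+\eps E)$. The $r$-th kernel is torsion free of rank one over $\widetilde K[\xi]/(f_{r,\eps})=k[[\eps,\xi]][\xi^{-1}]$. This ring is a principal ideal domain. Hence the kernel is free, and we may choose a generator which reduces to $g_r$. We obtain $g\in GL_n(\widetilde K)$ with $g\equiv1\bmod\eps$ and $g(\gamma+\eps E)g^{-1}=\gamma_{f_\eps}$.

The pair $(f_\eps,gL)$ defines a morphism from $\operatorname{Spec}k[[\eps]]$ to a bounded part of $\Sigma\times\Fl$. It sends the closed point to $(f,L)$ and the generic point into some $\cX_e$. By the choice of $(f,L)$, we have $e=d$. The same argument applies to $L'$.
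\end{proof}

\subsection{Knuth moves on relative positions}
\begin{prop}\label{prop:knuth}
Suppose that $d'$ is movable and that $w=\pos(X_d,X_{d'})$ lies in $\tsc_\lambda$. Then $\pos(X_d,X_{d'^*})=w^*$.
\end{prop}
\begin{proof}
Take a generic point of $X_d\times B$. The flag $L\in X_d$ induces a $\gamma$-stable flag $F$ on $U$, whose steps occur at places $y_1<y_2<y_3$. By Lemma \ref{lem:label}, the permutations $\pos(X_d,X_{d'})$ and $\pos(X_d,X_{d'^*})$ agree away from the residues of $i-1,i,i+1$. Their values at $i-1,i,i+1$ are given by \eqref{eq:table}, with $j$ replaced by $y_j$. In cases (i) and (ii) we are done.

Suppose that we are in case (iii). This can be read from the two permutations. By Theorem \ref{thm:formula}, case (iii) then occurs for every shallow element of type $\lambda$ over every algebraically closed field. The pairs in $X_d^\circ\times X_{d'}^\circ$ in position $w$ form an irreducible variety, on which $U$ and $F$ vary algebraically. So the closed conditions
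\begin{equation}\label{eq:bad}
\gamma U\subset F_1,\qquad\gamma F_2=0
\end{equation}
hold for \emph{all} such pairs, and for all shallow $\gamma$.

Take $\gamma,L,L'$ from Lemma \ref{lem:deform}, together with an adapted basis. If $w$ has the values $(y_2,y_1,y_3)$, let $E$ be the $K$-linear map which sends $e_{y_3}$ to $e_{y_2}$ and kills $e_j$ for $j\not\equiv y_3$. If $w$ has the values $(y_1,y_3,y_2)$, let $E$ instead send $e_{y_2}$ to $e_{y_1}$ and kill $e_j$ for $j\not\equiv y_2$. In both cases $E$ moves a ball to the northwest, so $E\in\fn(L,L')$. By Lemma \ref{lem:deform}, both $\gamma$ and $\gamma+\eps E$ satisfy \eqref{eq:bad}, and hence so does $E$. But $EU\not\subset F_1$ in the first case, and $EF_2\neq0$ in the second. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $(d,d')$ \emph{good} if $\pos(X_d,X_{d'})=\Psi(d,d')$. Exchanging two flags inverts their relative position, and replacing $L'_x$ by $L'_{x+1}$ is an automorphism of $\Fl_\gamma$. So by \ref{A3}, goodness is preserved by exchanging the two paths and by shifting either of them. A good pair has its relative position in $\tsc_\lambda$. So by Proposition \ref{prop:knuth} and \ref{A4}, goodness is also preserved by Knuth moves. By \ref{A5}, every pair of paths is connected by these operations to a pair whose tabloids are both $\Ta$. Such a pair is good by Lemma \ref{lem:base}.
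\end{proof}

\section{Elements that are not shallow}\label{sec:tangent}
Let $\gamma$ be any Eisenstein element of type $\lambda$. For $\nu\in\bZ^l$, a block $B$, and $0\leq j\leq|B|$, put
\[\sigma_B(j)=\max_{S\subset B,\ |S|=j}\Big(\mu(S)+\sum_{r\in S}\nu_r\Big).\]

This is a concave function of $j$. Indeed, for each $e\geq1$ the condition $\mu_{rs}\geq e$ divides $B$ into equivalence classes $C$. The classes for different $e$ are nested, and
\[\mu(S)=\sum_e\sum_C|S\cap C|\,\big(|C|-|S\cap C|\big).\]
So $\sigma_B$ is built up from the smallest classes by two operations: adding a concave function, and forming $j\mapsto\max_{j'}(\sigma'(j')+\sigma''(j-j'))$. Both preserve concavity.

Hence there is a unique $\nu^\gamma\in\bZ^l$ which is weakly increasing on each block $B$, and whose $j$ largest entries in $B$ have sum $\sigma_B(j)$.

\begin{thm}\label{thm:tangent}
Let $d=(P,a)$, $d'=(Q,b)$, and $\nu=\nu(d,d')$. Then
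\[\pos(X_d,X_{d'})=\Psi(P,Q,\mathbf{s}_{P,Q}+\nu^\gamma).\]
In particular, all relative positions of components lie in $\tsc_\lambda$, and they exhaust $\tsc_\lambda$ if and only if $\gamma$ is shallow.
\end{thm}
\begin{proof}
We claim that $h_S(d;y)-\sum_{r\in S}\alpha_r(d)$ depends only on $P$, $y$, and the $W_\lambda$-orbit of $S$. It does not change when a constant vector is added to $d$. Now suppose that $\lambda_r=\lambda_{r+1}$. Then the $R$-move exchanges the letters $r$ and $r+1$ everywhere. It replaces $d_{r+1}$ by $d_r+\kappa$ and $d_r$ by $d_{r+1}-\kappa$, where $\kappa=\alpha_{r+1}(d)-\alpha_r(d)$. Let $S$ contain $r+1$ but not $r$, and let $S'$ be its image under the transposition of $r$ and $r+1$. Starting the computation of $h_S$ with this move gives $h_S=h_{S'}+\kappa$. This proves the claim.

Thus the right side of the formula in Theorem \ref{thm:formula} has the form
\[\max_S\Big(G_S(x,y)+\mu(S)+\sum_{r\in S}\nu_r\Big),\]
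where $G_S$ depends only on $P$, $Q$, and the orbit of $S$. Since $\mu_{rs}=0$ for $r,s$ in different blocks, this expression depends on $\mu$ and $\nu$ only through the functions $\sigma_B$. These do not change if we replace $\mu$ by $0$ and $\nu$ by $\nu^\gamma$. The formula now follows from Theorem \ref{thm:main}.

If $\gamma$ is shallow, then the positions exhaust $\tsc_\lambda$ by Corollary \ref{cor:cells}. Otherwise $\mu_{rs}>0$ for some $r,s$ in a block $B$. Then $\sigma_B(1)$ is larger than the average of $\nu$ on $B$, which is also the average of $\nu^\gamma$ on $B$. So $\nu^\gamma$ is never zero, and by \ref{A1} no element $\Psi(T,T,0)$ occurs.
\end{proof}

\begin{example}
Let $\gamma=\operatorname{diag}(t,t+t^2)$, so that $\lambda=(1,1)$ and $\mu_{12}=1$. The components are surfaces. For $\nu=0$ we have $\nu^\gamma=(-1,1)$. Hence two generic points of $X(\Ta,a)$ are in relative position $\Psi(\Ta,\Ta,(-1,1))=[5,-2]$, which has length three.
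\end{example}

\appendix
\section{The groups $SL_n$ and $PGL_n$}
Let $\gamma$ be shallow of type $\lambda$. The affine flag variety of $SL_n$ may be identified with the part of $\Fl$ where $\ind L_0=0$. It contains the components $X(T,a)$ with $\sum_ra_r=0$. By \cite[Theorem 10.3]{cpy18}, $\Psi(P,Q,\rho)$ lies in the non-extended affine symmetric group exactly when $\sum_r\rho_r=0$. So by Theorem \ref{thm:main}, the relative positions of these components form the two-sided cell of shape $\lambda$ in that group.

The affine flag variety of $PGL_n$ is the quotient of $\Fl$ by $L\mapsto tL$, and this map sends $X(T,a)$ to $X(T,a-\lambda)$. Theorem \ref{thm:main} therefore holds for $PGL_n$, with $a$ and $b$ taken in $\bZ^l/\bZ\lambda$.

\end{document}
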